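# Low-dimensional realizations of ideals of convex geometries and median systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalopin, Chepoi and Knauer proved that every ideal of a convex geometry on $n$ points is realized by a hyperplane arrangement restricted to a convex subset of $\mathbb R^n$. We prove a realization theorem for all such ideals in which the dimension depends only on widths of generating partial orders. It implies that every median system of dimension $d$ is realizable in $\mathbb R^{3d}$, which proves their $O(d)$ conjecture. We also disprove their other two conjectures. Convex geometries of VC-dimension 2 can require dimension $\Omega(n)$, and there is a bouquet of convex geometries on six points that is not realizable.

## 1. Introduction

### Definitions

Let $U$ be a set of $n\ge1$ elements. A *realization* of a nonempty family $\mathcal F\subseteq 2^U$ in $\mathbb R^D$ consists of affine functions $\lambda_e$ $(e\in U)$ and an open convex set $K\subseteq\mathbb R^D$ such that the *region*
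$$\{z\in K:\ \lambda_e(z)>0\text{ for }e\in X,\quad \lambda_e(z)<0\text{ for }e\notin X\}$$
is nonempty exactly when $X\in\mathcal F$. This is the notion used in [CCK]. Elements lying in no member can be discarded. The least possible $D$ is the *Euclidean dimension* $\dim_{\mathbb E}\mathcal F$. Since $K$ is open, strict sign conditions on some of the $\lambda_e$ that hold at a point of $K$ also hold on some nonempty region.

A *convex geometry* is an intersection-closed family $\mathcal C\subseteq2^U$ that contains $\varnothing$ and $U$, and in which every member other than $U$ can be enlarged by one element to another member. An *ideal* of $\mathcal C$ is a nonempty subfamily $\mathcal I$ such that $Y\in\mathcal C$ and $Y\subseteq X\in\mathcal I$ imply $Y\in\mathcal I$.

Given partial orders $\le_1,\dots,\le_k$ on $U$, write $\downarrow_iX$ for the downset generated by $X$ in $\le_i$. The orders *generate* the family
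$$\mathcal C=\Big\{X\subseteq U:\ X=\bigcap_{i=1}^k\downarrow_iX\Big\}.$$
Their linear extensions generate the same family. By Edelman and Jamison [EJ, Theorem 5.2], the families generated by linear orders are exactly the convex geometries. The least number of linear orders needed is the *convex dimension* $\operatorname{cdim}\mathcal C$. The convex geometry of all downsets of one partial order is a *downset alignment*. The *width* of a subset of a poset is the largest size of an antichain in it.

A *median system* is an intersection-closed family that contains $\varnothing$, separates any two elements, and has the following property: if each two of three members lie in a common member, then the union of the three is a member. Median systems encode finite median graphs, or equivalently finite CAT(0) cube complexes. The *dimension* of a median system is its VC-dimension, which is also the dimension of its largest cube.

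A *bouquet of convex geometries* is an intersection-closed family containing $\varnothing$ such that, for all members $Y\subsetneq X$, some $Y\cup\{e\}$ with $e\in X\setminus Y$ is a member. Every ideal of a convex geometry is a bouquet.

### Previous results

The main theorem of Chalopin, Chepoi and Knauer [CCK, §5.1] is that every ideal $\mathcal I$ of a convex geometry is realizable, with $\dim_{\mathbb E}\mathcal I\le n$. Their proof is inspired by Kashiwabara, Nakamura and Okamoto [KNO]. They also prove these upper bounds [CCK, §§5.2–5.3]:

- $\operatorname{cdim}\mathcal C$ for a whole convex geometry $\mathcal C$, following Richter and Rogers [RR];
- $2$ for trees, and $2d$ for multisimplicial complexes of VC-dimension $d$;
- $\min(n,\ell d)$ for median systems of dimension $d$ with $\ell$ maximal members.

They state three conjectures [CCK, §§5.3 and 6].

- **(A)** Every median system of dimension $d$ is realizable in $\mathbb R^{O(d)}$.
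- **(B)** The Euclidean dimension of an ideal of a convex geometry is bounded by a function of its VC-dimension.
- **(C)** Every bouquet of convex geometries is realizable.

To my knowledge all three have remained open, and for median systems no bound depending only on $d$ was known, even for $d=2$.

Two negative results were known for the larger class of ample (lopsided) families. Lawrence [La] found non-realizable ones. Alon, Moran and Yehudayoff [AMY] found ones of VC-dimension 2 with sign-rank, and hence Euclidean dimension, $\Omega(\sqrt n/\log n)$.

### New results

**Theorem 1.** Let $\mathcal I$ be an ideal of the convex geometry generated by partial orders $\le_1,\dots,\le_k$ on $U$. Let $w_i$ be the width of $(U,\le_i)$. Let $d_i\ge1$ be an integer such that $\downarrow_iX$ has width at most $d_i$ in $\le_i$ for every $X\in\mathcal I$. Then
$$\dim_{\mathbb E}\mathcal I\le\sum_{i=1}^k\min(w_i,\,3d_i).$$
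In particular, $\dim_{\mathbb E}\mathcal I\le\operatorname{cdim}\mathcal C$ for every ideal $\mathcal I$ of every convex geometry $\mathcal C$.

The main consequence is Conjecture (A).

**Theorem 2.** Let $d\ge1$. Every ideal of VC-dimension $d$ in a downset alignment is realizable in $\mathbb R^{3d}$. In particular, every median system of dimension $d$ is realizable in $\mathbb R^{3d}$. Some median systems of dimension $d$ require dimension at least $2d$.

Conjecture (B) is false. In fact, the bound $n$ of [CCK] cannot be replaced by $(1-\varepsilon)n$ plus any function of the VC-dimension.

**Theorem 3.**

(a) For every $n$ divisible by 4, there is a convex geometry on $n$ points with VC-dimension 2 and Euclidean dimension greater than $n/64$.

(b) For every $\varepsilon\in(0,1)$ there is a $d$ such that, for all large $n$, some convex geometry on $n$ points has VC-dimension at most $d$ and Euclidean dimension greater than $(1-\varepsilon)n$.

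For comparison, $n\times n$ sign matrices of fixed VC-dimension $d\ge2$ have sign-rank $O(n^{1-1/d})$ [AMY]. Our linear bounds come from the convexity of $K$.

Finally, Conjecture (C) is false.

**Theorem 4.** There is a bouquet of convex geometries on six points that has no realization in any dimension.

Sections 2–4 prove Theorems 1 and 2. Sections 5 and 6 are independent of them.

## 2. Downsets of bounded width

Say that $\mathcal F\subseteq2^U$ has *gap representations in $\mathbb R^D$* if, for every $L>1$, there are affine functions $\ell_e$ $(e\in U)$ on $\mathbb R^D$ and points $z_X$ $(X\in\mathcal F)$ with
$$0\le\ell_e(z_X)\le1\quad(e\in X),\qquad\qquad \ell_e(z_X)\ge L\quad(e\notin X).$$

**Proposition 5.** Let $U$ be a poset of width $w$, and let $d\ge1$.

(i) The family of all downsets has gap representations in $\mathbb R^w$.

(ii) The family of all downsets of width at most $d$ has gap representations in $\mathbb R^{3d}$.

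For (i), use Dilworth's theorem [Di] to partition $U$ into chains $U_1,\dots,U_w$. If $e$ is the $j$th smallest element of $U_i$, set $\ell_e(z)=L^jz_i$. The points with coordinates $(z_X)_i=L^{-|X\cap U_i|}$ have the required property.

The rest of this section proves (ii). Each downset in question splits into at most $d$ chains, but these partitions need not be compatible with one another. We therefore use one linear recursion along all comparable pairs, weighted so that in each downset one chain partition dominates. A system of cones, in the style of a ping-pong argument, ensures that the other terms have the correct sign.

### 2.1. Cones

Label the elements so that $U=\{1,\dots,n\}$, and write $\prec$ for the strict partial order. Add a set $R=\{n+1,\dots,n+d\}$ of pairwise incomparable *roots*, each below every element of $U$. Put $\Lambda=\{0,1,\dots,n+d\}$.

Let $V$ be the three-dimensional space of real polynomials of degree at most 2 in a variable $u$, with norm $\|q\|=\max_{j\in\Lambda}|q(j)|$. For $i\in\Lambda$ define
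$$p_i=(u-i)^2,\qquad \Gamma_i=\{c(p_i+q):\ c>0,\ \|q\|<\tfrac12\}.$$
Each $\Gamma_i$ is an open convex cone, so $\Gamma_i+\overline{\Gamma_i}\subseteq\Gamma_i$. Since $p_i(j)\ge1$ for $j\in\Lambda\setminus\{i\}$,
$$q(j)>0\qquad\text{for all }q\in\Gamma_i\text{ and }j\in\Lambda\setminus\{i\}.\tag{1}$$

**Lemma 6.** For all $x,f\in\Lambda$ there is an invertible linear map $B_{xf}:V\to V$ such that
$$B_{xf}\,\Gamma_j\subseteq\Gamma_f\qquad\text{for all }j\in\Lambda\setminus\{x\},\tag{2}$$
$$-B_{xf}^{-1}\,\Gamma_j\subseteq\Gamma_x\qquad\text{for all }j\in\Lambda\setminus\{f\}.\tag{3}$$

*Proof.* For $\delta>0$ define
$$B\big(a+b(u-x)+c(u-x)^2\big)=a(u-f)^2+\delta b(u-f)-\delta^2c.$$
This map is invertible, and
$$-\delta^2B^{-1}\big(a+b(u-f)+c(u-f)^2\big)=a(u-x)^2-\delta b(u-x)-\delta^2c.$$
Hence, as $\delta\to0$, uniformly for $q$ in a bounded set,
$$Bq\to q(x)\,p_f,\qquad -\delta^2B^{-1}q\to q(f)\,p_x.$$
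If $\|q-p_j\|<\frac12$, then $q(x)>\frac12$ when $j\ne x$, and $q(f)>\frac12$ when $j\ne f$. So for small $\delta$ the inclusions (2) and (3) hold for all such $q$. By scaling they hold on the whole cones. ∎

### 2.2. Weights and matchings

Assign distinct powers of two $\omega(x,f)\in\{1,2,4,\dots\}$ to the pairs $(x,f)$ with $x\in U$, $f\in U\cup R$ and $f\prec x$. For a parameter $t>1$ put
$$C_{xf}=t^{\omega(x,f)}B_{xf}.$$
The maps $C_{xf}$ also satisfy (2) and (3).

Let $X\subseteq U$ be a downset of $U$ of width at most $d$. If $f\prec x\in X$, then $f\in X\cup R$. A *matching* of $X$ is an injection $\mu:X\to X\cup R$ with $\mu(x)\prec x$ for all $x$.

A matching exists. Partition $X$ into at most $d$ chains by Dilworth's theorem, put a different root below each chain, and send each element to its predecessor in its chain.

Distinct matchings have distinct weights $\sum_{x\in X}\omega(x,\mu(x))$. Let $\mu=\mu_X$ be the matching of largest weight. Define a linear map $T_X:V^X\to V^X$ by
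$$(T_Xy)_x=-C_{x,\mu(x)}^{-1}\sum_{\substack{x'\in X\setminus\{x\}\\ \mu(x')\prec x}}C_{x,\mu(x')}\,y_{x'}.$$

**Lemma 7.** For all sufficiently large $t$, the spectral radius of $T_X$ is less than 1.

*Proof.* Form a digraph on $X$ with an arc $x\to x'$ whenever $x'\ne x$ and $\mu(x')\prec x$. Give this arc the length $\omega(x,\mu(x'))-\omega(x,\mu(x))$. The $(x,x')$ block of $T_X$ is $t^{\text{length}}$ times a map independent of $t$. It is zero if there is no arc.

Consider a simple directed cycle. For each of its arcs $x\to x'$, reassign $x$ to $\mu(x')$. The result is a different matching, whose weight is the weight of $\mu$ plus the length of the cycle. Thus every simple cycle has length at most $-1$.

The arcs of a walk with $m$ arcs split into a path with fewer than $n$ arcs and at least $(m-n)/n$ simple cycles. So there is an $m$, independent of $t$, such that every walk with $m$ arcs has negative length. Each block of $T_X^m$ is a finite sum over such walks. Therefore $T_X^m\to0$ as $t\to\infty$, which proves the lemma. ∎

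Fix one $t$ that works for all of the finitely many $X$.

### 2.3. The affine functions

Our ambient space is $V^R\cong\mathbb R^{3d}$. For a parameter $s>0$, define affine maps $g_f:V^R\to V$ recursively along $\prec$:
$$g_\rho(z)=z_\rho\quad(\rho\in R),\qquad\quad g_x(z)=s\Big(p_0+\sum_{f\prec x}C_{xf}\,g_f(z)\Big)\quad(x\in U).\tag{4}$$
Let $\varphi_x(z)$ be the value of the polynomial $g_x(z)$ at $u=x$. The $\varphi_x$ are real affine functions on $V^R$, and they do not depend on $X$.

Fix a downset $X$ of width at most $d$, and write $\mu=\mu_X$ and $T=T_X$. For large $s$ we construct a point $z_X$ such that $\varphi_x(z_X)$ stays bounded for $x\in X$, while $\varphi_x(z_X)\ge s$ for $x\notin X$.

### 2.4. The point $z_X$

For $y\in V^X$ and $f\in X\cup R$ put
$$h_f(y)=\begin{cases}y_x&\text{if }f=\mu(x),\\ p_0&\text{if }f\notin\mu(X).\end{cases}$$
We seek $y$ for which these values obey the recursion (4) on $X$:
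$$h_x(y)=s\Big(p_0+\sum_{f\prec x}C_{xf}\,h_f(y)\Big)\qquad(x\in X).\tag{5}$$
If $X=\varnothing$, there is nothing to solve. Otherwise, divide by $s$ and isolate the term $f=\mu(x)$. Then (5) is equivalent to
$$y_x=b_x+(Ty)_x+\frac1s\,C_{x,\mu(x)}^{-1}h_x(y)\qquad(x\in X),\tag{6}$$
where
$$b_x=-C_{x,\mu(x)}^{-1}\Big(p_0+\sum_{f\prec x,\ f\notin\mu(X)}C_{xf}\,p_0\Big).$$

As $s\to\infty$, the square linear system (6) tends to the system $y=b+Ty$, which is nonsingular by Lemma 7. So for large $s$ it has a unique solution $y(s)$, and
$$y(s)\longrightarrow y^*=b+Tb+T^2b+\cdots.$$

Let $\Gamma=\prod_{x\in X}\Gamma_x$, an open convex cone in $V^X$. We check that $y^*\in\Gamma$.

* **$b\in\Gamma$.** We have $p_0\in\Gamma_0$, and $C_{xf}p_0\in\Gamma_f$ by (2). The labels $0$ and $f\notin\mu(X)$ differ from $\mu(x)$. By (3), every summand of $b_x$ lies in $\Gamma_x$.
* **$T\overline\Gamma\subseteq\overline\Gamma$.** Let $x'\ne x$ with $\mu(x')\prec x$. By (2), $C_{x,\mu(x')}$ maps $\Gamma_{x'}$ into $\Gamma_{\mu(x')}$. Since $\mu(x')\ne\mu(x)$, (3) shows that $-C_{x,\mu(x)}^{-1}$ maps $\Gamma_{\mu(x')}$ into $\Gamma_x$. Now take closures and sum over $x'$.

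Hence $y^*\in\Gamma+\overline\Gamma\subseteq\Gamma$. As $\Gamma$ is open, $y(s)\in\Gamma$ for all large $s$.

Set $z_X=\big(h_\rho(y(s))\big)_{\rho\in R}$. By (4), (5) and induction along $\prec$, we have $g_f(z_X)=h_f(y(s))$ for all $f\in X\cup R$. Thus, for every $f\in X\cup R$ and all large $s$:

**(P1)** $g_f(z_X)$ is bounded independently of $s$;

**(P2)** $g_f(z_X)\in\Gamma_j$ for some $j\in X\cup\{0\}$.

### 2.5. Elements outside $X$

We claim that
$$g_x(z_X)\in s\,p_0+\sum_{f\prec x}\Gamma_f\qquad\text{for all }x\in U\setminus X.\tag{7}$$
Use induction along $\prec$. Let $x\in U\setminus X$ and $f\prec x$.

* If $f\in X\cup R$, then (P2) puts $g_f(z_X)$ in a cone $\Gamma_j$ with $j\ne x$.
* If $f\in U\setminus X$, then by induction $g_f(z_X)$ is a sum of vectors from $\Gamma_0$ and from cones $\Gamma_{f'}$ with $f'\prec f$. None of these labels equals $x$.

In both cases (2) gives $C_{xf}\,g_f(z_X)\in\Gamma_f$. Substituting in (4) proves (7).

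Evaluate (7) at $u=x$. By (1),
$$\varphi_x(z_X)\ge s\,p_0(x)\ge s\qquad(x\in U\setminus X).$$
By (P1) there is an $M>0$ such that $|\varphi_x(z_X)|\le M$ for all $X$, all $x\in X$ and all large $s$. Put $\ell_x=(\varphi_x+M)/(2M)$ and take $s\ge2ML$ sufficiently large. This proves Proposition 5(ii). ∎

## 3. Proof of Theorem 1

We now turn gap representations into a realization. The geometrically growing weights below adapt an idea of [RR] and [CCK, §5.2].

Put $D_i=\min(w_i,3d_i)$ and $D=\sum_iD_i$. Set
$$\kappa=k+1,\qquad \tau=n\kappa^{n+1},$$
and choose $L>\tau|\mathcal I|$.

By Proposition 5, the family $\{\downarrow_iX:X\in\mathcal I\}$ has a gap representation in $\mathbb R^{D_i}$ with this $L$. Regard its functions $\ell^i_e$ as functions on $\mathbb R^D=\prod_i\mathbb R^{D_i}$. For $X\in\mathcal I$, let $z_X\in\mathbb R^D$ be the point whose $i$th component represents $\downarrow_iX$. Define
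$$q^i_e=\kappa^{|\downarrow_i\{e\}|}\sum_{f\le_ie}\ell^i_f,\qquad q_e=\sum_{i=1}^kq^i_e,\qquad \Pi=\operatorname{conv}\{z_X:X\in\mathcal I\}.$$

All the $\ell^i_f$ are nonnegative on $\Pi$. Hence, on $\Pi$,
$$0\le q^i_f\le q^i_e/\kappa\le q_e/\kappa\qquad\text{whenever }f<_ie.\tag{8}$$
If $e\in X\in\mathcal I$, then $q_e(z_X)\le kn\kappa^n<\tau$. If $e\notin X$, then $e\notin{\downarrow_iX}$ for some $i$, so $q_e(z_X)\ge L>\tau$. Thus, for the functions $\lambda_e=\tau-q_e$, the point $z_X$ has the sign pattern of $X$.

For $Y\subseteq U$ consider the closed set
$$F_Y=\{z:\ q_e(z)\le\tau\text{ for }e\in Y,\quad q_e(z)\ge\tau\text{ for }e\notin Y\}.$$

**Claim.** If $F_Y$ meets $\Pi$, then $Y\in\mathcal I$.

Let $z\in F_Y$ be a convex combination $\sum_X\alpha_Xz_X$. Choose $X\in\mathcal I$ with $\alpha_X\ge1/|\mathcal I|$. For $e\notin X$, nonnegativity gives $q_e(z)\ge L/|\mathcal I|>\tau$. Hence $Y\subseteq X$.

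Suppose that some $f\in\bigcap_i{\downarrow_iY}$ is not in $Y$. For each $i$ choose $e_i\in Y$ with $f<_ie_i$. By (8),
$$q_f(z)\le\frac1\kappa\sum_{i=1}^kq_{e_i}(z)\le\frac{k\tau}{\kappa}<\tau,$$
contradicting $z\in F_Y$. So $Y=\bigcap_i{\downarrow_iY}$ belongs to the convex geometry. Since $Y\subseteq X\in\mathcal I$, the claim follows.

The compact set $\Pi$ is therefore disjoint from the closed set $\bigcup_{Y\notin\mathcal I}F_Y$. For small $\eta>0$, so is the open convex set $K=\Pi+(-\eta,\eta)^D$. Since $K$ contains every $z_X$, the set $K$ and the functions $\lambda_e$ realize $\mathcal I$.

For the last assertion of the theorem, generate $\mathcal C$ by $\operatorname{cdim}\mathcal C$ linear orders. Each has $w_i=1$. ∎

## 4. Proof of Theorem 2

**Upper bound.** Let $\mathcal I$ be an ideal of VC-dimension $d$ in a downset alignment. Suppose that $X\in\mathcal I$ contains an antichain $A$. For every $B\subseteq A$, the downset ${\downarrow}B$ lies in $X$, so it belongs to $\mathcal I$. It meets $A$ exactly in $B$. Thus $A$ is shattered and $|A|\le d$. Theorem 1 with $k=1$ gives $\dim_{\mathbb E}\mathcal I\le3d$.

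Every median system is an ideal of a downset alignment [CCK, §4.5]. Here is a short proof. Discard elements lying in no member, and let $M_e$ be the smallest member containing $e$. Put $f\le e$ if $f\in M_e$. This is a partial order because the system separates elements, and every member is a downset. By the three-member property with one member equal to $\varnothing$, the union of two members inside a common member is a member. A downset $Y$ contained in a member equals $\bigcup_{e\in Y}M_e$, so it is a member by induction.

**Lower bound.** We use a version of the van Kampen–Flores argument (see [Ma]). Let $U=\{1,\dots,d\}\times\{1,2,3\}$, and let $\mathcal F$ consist of the sets with at most one element in each row $\{i\}\times\{1,2,3\}$. This is a median system of dimension $d$. Take a realization in $\mathbb R^D$, and choose a point $z_X$ in the region of each $X\in\mathcal F$.

The real $d\times3$ matrices with zero row sums form a space of dimension $2d$. The largest difference between two entries in a common row is a norm on this space. Let $\Sigma\cong S^{2d-1}$ be its sphere of radius 2.

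For $v\in\Sigma$, form a random set $X(v)$ by including each $(i,j)$ independently with probability
$$\min\Big\{1,\ \max\big\{0,\ v_{ij}-\max_{j'\ne j}v_{ij'}\big\}\Big\}.$$
At most one element in each row has positive probability, so $X(v)\in\mathcal F$. The map $\Phi(v)=\mathbb E\,z_{X(v)}$ is continuous.

Some row of $v$ has largest and smallest entries differing by 2, and one of these differs from the middle entry by at least 1. After possibly exchanging $v$ and $-v$, some element $e$ therefore lies in $X(v)$ with probability 1 and in $X(-v)$ with probability 0. Then
$$\lambda_e(\Phi(v))>0>\lambda_e(\Phi(-v)).$$
So $\Phi:\Sigma\to\mathbb R^D$ identifies no antipodal pair. The Borsuk–Ulam theorem gives $D\ge2d$. ∎

## 5. Proof of Theorem 3

We build convex geometries that prescribe the order in which many segments through one point cross the hyperplanes. We then count, as Alon, Frankl and Rödl [AFR] did for sign-rank. Passing from orders to signs of differences is also used in the study of monotone rank; see [Li].

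### 5.1. The construction

Fix integers $p\ge1$, $k\ge2$, $m\ge1$ and $a\ge p$. Let $U=A\sqcup B$, where $A=\{1,\dots,a\}$ and $B=B_1\sqcup\dots\sqcup B_m$ has blocks of size $k$. Thus $n=a+km$.

Call $S\subseteq A$ *admissible* if, for each $j\in A\setminus S$, at most $p$ elements of $S$ exceed $j$. This family appears in Knauer and Trotter [KT]. It contains $A$ and all sets of size at most $p$. It is closed under intersection and under adding the smallest missing element.

Call $Y\subseteq B$ *layered* if $B_1\cup\dots\cup B_{i-1}\subseteq Y\subseteq B_1\cup\dots\cup B_i$ for some $i$. Layered sets are closed under intersection.

For each of the $N=\binom ap$ sets $S\subseteq A$ of size $p$, choose a linear order $\pi_S$ on $B$ that lists $B_1$ first, then $B_2$, and so on. Its initial segments, including $\varnothing$ and $B$, are layered. There are $(k!)^{mN}$ choices of $\pi=(\pi_S)$.

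Let $\mathcal C_\pi$ consist of the sets $S\cup Y$ with $S$ admissible and
$$\begin{cases}Y\text{ layered}&\text{if }|S|<p,\\ Y\text{ an initial segment of }\pi_S&\text{if }|S|=p,\\ Y=B&\text{if }|S|>p.\end{cases}$$
The definition gives the following property.

**(Q)** If a member contains a $p$-set $S\subseteq A$, then its part in $B$ is an initial segment of $\pi_S$.

**Lemma 8.** $\mathcal C_\pi$ is a convex geometry whose VC-dimension is between $k$ and $k+p-1$.

*Proof.* Both $\varnothing$ and $U$ are members. Let $S\cup Y$ and $S'\cup Y'$ be members. Then $S\cap S'$ is admissible and $Y\cap Y'$ is layered. If $|S\cap S'|=p$, then $Y$ and $Y'$ are initial segments of $\pi_{S\cap S'}$ by (Q). If $|S\cap S'|>p$, then $Y=Y'=B$. So the intersection is a member.

A member with $Y\ne B$ can be enlarged by an element of $B$. A member with $Y=B$ and $S\ne A$ can be enlarged by the smallest element of $A\setminus S$. Hence $\mathcal C_\pi$ is a convex geometry.

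The block $B_1$ is shattered. Conversely, let $Z$ be shattered. Then $Z\cap B$ lies in one block. Also $|Z\cap A|\le p+1$, since some admissible set contains all of $Z\cap A$ except its smallest element. There are three cases.

- If $|Z\cap A|\le p-1$, then $|Z|\le k+p-1$.
- If $|Z\cap A|=p$, then $|Z\cap B|\le1$ by (Q).
- If $|Z\cap A|=p+1$, then $Z\cap B=\varnothing$, since every member containing $Z\cap A$ contains $B$.

In the last two cases $|Z|\le p+1\le k+p-1$. ∎

**Lemma 9.** If $\mathcal C_\pi$ is realizable in $\mathbb R^D$, then there are vectors $v_e\in\mathbb R^D$ $(e\in B)$ and $z_S\in\mathbb R^D$ $(S\subseteq A,\ |S|=p)$ such that
$$\langle v_e-v_f,z_S\rangle>0\qquad\text{whenever $e$ precedes $f$ in }\pi_S.$$

*Proof.* Translate a point of the region of $U$ to the origin. After positive rescaling, $\lambda_e(z)=1+\langle v_e,z\rangle$ for all $e\in U$. The vectors $v_e$ with $e\in B$ are distinct, because any two elements of $B$ are separated by a member.

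Each $p$-set $S\subseteq A$ is a member, and its region is open. Choose $z_S$ in this region so that the numbers $\langle v_e,z_S\rangle$, $e\in B$, are distinct. They are all less than $-1$.

Suppose that $e$ precedes $f$ in $\pi_S$ but $\langle v_e,z_S\rangle<\langle v_f,z_S\rangle$. Then for some $\theta\in(0,1)$,
$$\lambda_e(\theta z_S)<0<\lambda_f(\theta z_S).$$
The point $\theta z_S$ lies between $0$ and $z_S$. So it belongs to $K$, and $\lambda_j(\theta z_S)>0$ for all $j\in S$. Hence some member contains $S\cup\{f\}$ but not $e$, contradicting (Q). ∎

### 5.2. Counting

Warren's theorem [Wa] states that $M$ real polynomials of degree at most $\Delta$ in $r\le M$ variables attain at most $(4\mathrm e\Delta M/r)^r$ sign patterns in $\{+,-\}^M$.

Apply it to the quadratic polynomials $\langle v_e-v_f,z_S\rangle$, taking one for each $S$ and each pair $\{e,f\}$ within a block. Here
$$M=Nm\binom k2,\qquad r=D(N+km).$$
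By Lemma 9, their signs determine $\pi$. A realization in a lower dimension gives one in $\mathbb R^D$ by taking a product with a Euclidean space. Since $8\mathrm e<22$, some $\mathcal C_\pi$ has Euclidean dimension greater than $D$ whenever
$$M\ge r\qquad\text{and}\qquad(22M/r)^r<(k!)^{mN}.\tag{9}$$

**Part (a).** Take $p=1$, $k=2$, $m=n/4$ and $a=n/2$. By Lemma 8 the VC-dimension is 2. The dimension bound is trivial for $n<64$, so let $D=\lfloor n/64\rfloor\ge1$. Then $M=mN=n^2/8$ and $r=Dn$, so $\sigma=M/r\ge8$. For such $\sigma$ we have $22\sigma<2^\sigma$. Hence $(22\sigma)^r<2^M$, which is (9).

**Part (b).** Using natural logarithms, fix $k\ge3$ so large that
$$\log k-1>(1-\varepsilon)\log\frac{11k}{1-\varepsilon}.$$
Take $p=2$, so the VC-dimension is at most $k+1$. For large $n$, choose an integer $a\in[n^{2/3},n^{2/3}+k)$ with $k\mid n-a$. Put $m=(n-a)/k$ and $D=\lfloor(1-\varepsilon)n\rfloor$.

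Then $km=(1-o(1))n=o(N)$, and so
$$r=(1-\varepsilon+o(1))\,nN,\qquad M=\Big(\frac{k-1}2+o(1)\Big)nN.$$
In particular $M\ge r$ for large $n$. Moreover,
$$r\log\frac{22M}r\le(1-\varepsilon+o(1))\,nN\log\frac{11k}{1-\varepsilon},$$
while
$$mN\log k!\ge(1-o(1))\,nN(\log k-1).$$
By the choice of $k$, (9) holds for large $n$. ∎

## 6. Proof of Theorem 4

Let $U=\{a_1,a_2,b_1,b_2,x,y\}$. Let $\mathcal B$ consist of:

- the empty set;
- all sets of consecutive terms of $(a_1,x,y,b_1)$ or of $(a_2,x,y,b_2)$;
- the two sets $\{a_1,b_2\}$ and $\{a_2,b_1\}$.

**$\mathcal B$ is a bouquet.** All singletons and all subsets of $\{x,y\}$ are members. Two intervals of the same sequence meet in an interval or in $\varnothing$. Intervals of different sequences meet inside $\{x,y\}$. Each of the two extra pairs meets any other member in at most one element. So $\mathcal B$ is intersection-closed.

The members contained in an interval are its subintervals and $\varnothing$. The members contained in an extra pair are all its subsets. The extension property follows.

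**$\mathcal B$ is not realizable.** Suppose that $K$ and $(\lambda_e)$ realize it. No member contains $a_i$ and $y$ but not $x$. So the convex set
$$\{(\lambda_{a_i}(z),\lambda_y(z),-\lambda_x(z)):z\in K\}$$
misses the open positive orthant of $\mathbb R^3$. By the separation theorem there are $\alpha,\beta,\gamma\ge0$, not all zero, with
$$\alpha\lambda_{a_i}+\beta\lambda_y-\gamma\lambda_x\le0\quad\text{on }K.$$
All three coefficients are positive. Indeed, $\alpha=0$ fails on the region of $\{y\}$, $\beta=0$ fails on the region of $\{a_i\}$, and $\gamma=0$ fails on the region of $\{a_i,x,y\}$.

Hence there are constants $c_1,c_2>0$ such that, on $K$,
$$\lambda_{a_i}>0\ \Longrightarrow\ \lambda_x>c_i\lambda_y.$$
By the symmetry $a_i\leftrightarrow b_i$, $x\leftrightarrow y$, there are $c'_1,c'_2>0$ such that, on $K$,
$$\lambda_{b_j}>0\ \Longrightarrow\ \lambda_y>c'_j\lambda_x.$$
Therefore
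$$(1-c_ic'_j)\,\lambda_x>0$$
on the region of every member containing both $a_i$ and $b_j$.

The members $\{a_i,x,y,b_i\}$ contain $x$, so $c_1c'_1<1$ and $c_2c'_2<1$. The members $\{a_1,b_2\}$ and $\{a_2,b_1\}$ omit $x$, so $c_1c'_2>1$ and $c_2c'_1>1$. The product $c_1c_2c'_1c'_2$ is thus both less than and greater than 1, a contradiction. ∎

## 7. What remains open

By Theorem 2, the largest Euclidean dimension of a $d$-dimensional median system lies between $2d$ and $3d$. For $d=1$ it equals 2, by the realization of trees in [CCK]. We do not determine it for $d\ge2$. Also, the realization in $\mathbb R^n$ from [CCK] bounds the number of facets of $K$ in terms of circuits, whereas Theorem 1 controls only the dimension.
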